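\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\white}{\mathcal{W}}
\newcommand{\Hdot}[1]{\dot{H}^{#1}}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bs}{\beta_\star}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact strong error for fractional elliptic SPDEs]
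{The exact strong error of Galerkin approximations to fractional elliptic
stochastic PDEs with spatial white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approximation of the fractional equation $L^\beta u=g+\white$, where $\white$
is spatial white noise, by a Galerkin method and a sinc quadrature is considered.
The strong mean-square error is determined up to constant factors. It is the sum
of two explicit terms, of which one involves only the Ritz projection of the
non-fractional operator $L$ and the other only the quadrature step size. This
holds for every exponent $\beta$ for which the solution exists, for every
conforming Galerkin space, and for all norms between that of the underlying
Hilbert space and the energy norm. No elliptic regularity and no approximation
property of discrete eigenpairs is assumed.

As consequences, the known convergence rates are obtained without loss of an
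$\eps$, and C\'ea's lemma is extended to fractional powers. For
$L=\kappa^2-\Delta$ on an arbitrary Lipschitz polygon or on a cube, the exact
order of the $L_2$ error is found for all $\beta>d/4$ and all polynomial degrees.
No other coupling of the exact and the discrete noise improves this order.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{section:intro}
%=====================================================================

The Mat\'ern family of Gaussian random fields on $\bbR^d$ consists of the
stationary fields whose covariance at distance $r$ is proportional to
$(\kappa r)^\nu K_\nu(\kappa r)$. Here $K_\nu$ is a modified Bessel function,
$\nu>0$ determines the smoothness, and $\kappa>0$ the correlation range. By an
observation of \citet{whittle63}, such a field solves the stochastic partial
differential equation (SPDE)
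\begin{equation}\label{e:matern}
 (\kappa^2-\Delta)^\beta u=\white,\qquad \nu=2\beta-d/2,
\end{equation}
with Gaussian white noise $\white$. \citet{lindgren11} turned this into a widely
used numerical method for $2\beta\in\bbN$, by posing \eqref{e:matern} on a
bounded domain and discretizing it with finite elements.

A method for fractional exponents $\beta\in(0,1)$ was given by \citet{bkk}. It
combines a Galerkin discretization of an elliptic operator $L$ with the sinc
quadrature of \citet{bonito2015}. For eigenvalues $\lambda_j\eqsim j^\alpha$, mesh
size $h$, and quadrature step size $k$, their main theorem bounds the strong error
by a multiple of
\begin{equation}\label{e:bkk}
 h^{\min\{d(\alpha\beta-1/2),\,r,\,s\}}+e^{-\pi^2/(2k)}h^{-d/2}.
\end{equation}
The exponents $r$ and $s$ come from a hypothesis on the errors of all discrete
eigenvalues and eigenvectors, with constants that are uniform in the index. This
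hypothesis is restrictive for $d\geq2$. We show in Remark~\ref{rem:fail} that it
fails for bilinear elements on a square.

The analysis has since been extended in several directions. \citet{cox2020} treat
all $\beta>d/4$, Sobolev and H\"older norms, and operators of low regularity. For
an $H^{1+\vartheta}$-regular operator, $0<\vartheta\le1$, they obtain in
$H^\sigma$ the rate
\begin{equation}\label{e:ck}
 \min\{2\beta-\sigma-d/2-\eps,\ 1+\vartheta-\sigma,\ 2\vartheta\},\qquad\eps>0.
\end{equation}
Multilevel versions of the method are due to \citet{herrmann2020}, and
\citet{bonito2024} prove, on surfaces, a quadrature estimate which does not depend
on $h$. The effect of mass lumping on the covariance is studied by
\citet{almeida2026}. These works give upper bounds. In the non-fractional case
$\beta=1$, \citet{pryer2026} proves matching upper and lower bounds of order
$h^{2-d/2}$ for a discontinuous Galerkin method, also in the presence of a
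re-entrant corner.

The objective of this work is to determine the error itself. Let $(\lambda_j,e_j)$
be the eigenpairs of $L$, and let $R_h$ be the Ritz projection onto an arbitrary
Galerkin space. In the setting of \citet{bkk}, with $g=0$, our main result reads
\[
 \bbE\bigl[\|u-u^Q_{h,k}\|^2\bigr]\eqsim
 \sum_{i\le j}\lambda_i^{-2\beta}(e_i-R_he_i,e_j)^2
 +\sum_j\min\bigl\{e^{-\pi^2/k},\lambda_j^{-2\beta}\bigr\}.
\]
The constants do not depend on the Galerkin space, and they depend on $L$ only
through $\lambda_1$. The formula extends to all admissible $\beta$ and to all
norms up to the energy norm. It removes the $\eps$ from \eqref{e:ck}, apart from a
factor $|\ln h|^{1/2}$ at one critical value of $\beta$, and this factor cannot be
avoided in general. On polygons it yields the exact order of convergence for every
$\beta$ and every polynomial degree. To our knowledge, neither the equivalence nor
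this classification was known.

The proof compares the difference of the powers of two ordered operators with its
linearization. It uses the elementary Hilbert--Schmidt case of the double operator
integrals of \citet{birman2003}, an operator of Birman--Schwinger type, and an
argument from the $\sin\Theta$ theorem of \citet{davis1970}. A comparison in a
similar spirit, between quantum relative entropy and its Hessian, is found in
\citet{gao2022}. Our statement on couplings rests on an inequality of
\citet{araki1981}.

We proceed as follows. In \S\ref{section:main} we describe the equation and the
numerical scheme, and we state the main result, Theorem~\ref{thm:main}, together
with the resulting rates. The proofs are given in \S\ref{section:error}, where we
also derive a C\'ea lemma and an estimate of weak type. In
\S\ref{section:application} we compute the exact orders for \eqref{e:matern} on
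polygons and cubes. We close with a summary in \S\ref{section:conclusion}.

%=====================================================================
\section{Model problem and main result}\label{section:main}
%=====================================================================

Let $H$ be a real, separable, infinite-dimensional Hilbert space with inner
product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $L$ be a self-adjoint, positive
definite operator in $H$ with compact inverse. We fix an orthonormal basis
$\{e_j\}_{j\in\bbN}$ of eigenvectors, with eigenvalues
$0<\lambda_1\le\lambda_2\le\ldots$. For $s\ge0$, the domain $\Hdot{s}$ of
$L^{s/2}$ carries the inner product $(v,w)_s:=\sum_j\lambda_j^s(v,e_j)(w,e_j)$ and
the norm $\|\cdot\|_s$. Operator norms are denoted by $\|\cdot\|$ and
Hilbert--Schmidt norms by $\HS{\cdot}$. We write $a\lesssim b$ if $a\le Cb$ for a
constant $C$, and $a\eqsim b$ if $a\lesssim b\lesssim a$.

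\subsection{Fractional order equation}

Let $\white$ be Gaussian white noise on $H$, that is, an isonormal process on a
probability space $\Omega$, and put $\xi_j:=\white(e_j)$. For $g\in H$ and
$\beta>0$, the solution of
\begin{equation}\label{e:spde}
 L^\beta u=g+\white
\end{equation}
is $u=L^{-\beta}g+\sum_j\lambda_j^{-\beta}\xi_je_j$. We measure errors in
$\Hdot{\sigma}$, where $\sigma\in[0,1]$, and assume throughout that
\begin{equation}\label{e:admissible}
 \sum_{j}\lambda_j^{\sigma-2\beta}<\infty.
\end{equation}
This condition is necessary and sufficient for $u\in L_2(\Omega;\Hdot{\sigma})$.
It implies that $\sigma<2\beta$.

\subsection{Galerkin approximation}

Let $V_h\subset\Hdot{1}$ be any subspace of finite dimension $N_h$. We denote by
$\Pi_h$ and $R_h$ the orthogonal projections onto $V_h$ in $H$ and in $\Hdot{1}$,
respectively. The operator $L_h\colon V_h\to V_h$ is defined by
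$(L_h\phi,\psi)=(\phi,\psi)_1$, and the discrete noise $\white_h\in V_h$ by
$(\white_h,\phi)=\white(\phi)$, for $\phi,\psi\in V_h$. The Galerkin approximation
of $u$ is
\[
 u_h:=L_h^{-\beta}(\Pi_hg+\white_h).
\]

If $\beta\notin\bbN$, we write $\beta=n+\bs$ with $n\in\bbN_0$ and $\bs\in(0,1)$.
For a step size $k>0$, the quadrature of \citet{bonito2015} approximates
$\lambda^{-\bs}$ by
\begin{gather*}
 q_k(\lambda):=\frac{2k\sin(\pi\bs)}{\pi}\sum_{\ell=-K^-}^{K^+}
 \frac{e^{2\bs\ell k}}{1+e^{2\ell k}\lambda},\\
 K^-:=\Bigl\lceil\frac{\pi^2}{4\bs k^2}\Bigr\rceil,\qquad
 K^+:=\Bigl\lceil\frac{\pi^2}{4(1-\bs)k^2}\Bigr\rceil .
\end{gather*}
The fully discrete approximation is
\[
 u^Q_{h,k}:=L_h^{-n}q_k(L_h)(\Pi_hg+\white_h).
\]

\begin{remark}\label{rem:coupling}
The load vector of $\white_h$ is centered and Gaussian, and its covariance is the
mass matrix. For $\beta<1$, the samples of $u^Q_{h,k}$ are therefore those
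produced by the algorithm of \citet{bkk}. In their error analysis, the discrete
noise is tied to $\white$ by attaching $\xi_j$ to the $j$th discrete eigenvector.
Part (iii) of the following theorem covers this and every other choice.
\end{remark}

The error will be expressed by the two quantities
\begin{align}
 \cR_h^2&:=\sum_{i\le j}\lambda_i^{-2\beta}\lambda_j^{\sigma}\,
 (e_i-R_he_i,e_j)^2,\label{e:R}\\
 \cQ_k^2&:=\sum_{j}\lambda_j^{\sigma-2n}
 \min\bigl\{e^{-\pi^2/k},\lambda_j^{-2\bs}\bigr\}.\label{e:Q}
\end{align}
The first collects the Ritz errors of the eigenvectors, where only the frequencies
$j\ge i$ of the $i$th error are counted. The second does not depend on $V_h$.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $\sigma\in[0,1]$ satisfy \eqref{e:admissible}, and let $V_h$ be
any finite-dimensional subspace of $\Hdot{1}$.
\begin{enumerate}
\item[(i)] There are constants $c,C>0$, depending only on $\beta$ and $\sigma$,
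such that
\[
 c\,\cR_h\le\|u-u_h\|_{L_2(\Omega;\Hdot{\sigma})}\le C\,\cR_h\,(1+\|g\|).
\]
\item[(ii)] If $\beta\notin\bbN$, there are constants $c,C>0$ and $k_0\in(0,1]$,
depending only on $\beta$, $\sigma$, and $\lambda_1$, such that for $0<k\le k_0$
\[
 c\,(\cR_h+\cQ_k)\le\|u-u^Q_{h,k}\|_{L_2(\Omega;\Hdot{\sigma})}
 \le C\,(\cR_h+\cQ_k)\,(1+\|g\|).
\]
\item[(iii)] For $\sigma=0$, the lower bounds remain valid if $(u,u_h)$,
respectively $(u,u^Q_{h,k})$, is replaced by any pair of random variables with the
same marginal distributions.
\end{enumerate}
\end{theorem}

For $\sigma=0$, the theorem thus also gives the order of the $2$-Wasserstein
distance between the exact and the simulated distribution. To turn it into rates,
suppose that
\begin{equation}\label{e:weyl}
 \lambda_j\eqsim j^\alpha\quad\text{for some }\alpha>0,
 \qquad\text{and put}\quad \nu:=2\beta-\sigma-1/\alpha .
\end{equation}
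Then \eqref{e:admissible} means that $\nu>0$. For $\rho>0$ and
$\delta\in(0,\frac12]$ we set
\[
 \Theta_\rho(\delta):=\begin{cases}
 \delta^{\min\{\nu,\rho\}},&\nu\ne\rho,\\
 \delta^{\rho}\,|\ln\delta|^{1/2},&\nu=\rho.\end{cases}
\]

\begin{corollary}\label{cor:rates}
Assume \eqref{e:weyl} with $\nu>0$. Suppose that the family $(V_h)_{0<h\le1/2}$
satisfies, for some $\vartheta>0$,
\begin{equation}\label{e:approx}
 \inf_{\phi\in V_h}\|v-\phi\|_1\lesssim h^\vartheta\|v\|_{1+\vartheta}
 \qquad\forall v\in\Hdot{1+\vartheta},
\end{equation}
and let $\rho:=\vartheta+\min\{\vartheta,1-\sigma\}$. Then, uniformly in $h$ and
$k\le1$,
\[
 (1+N_h)^{-\alpha\nu/2}\lesssim\cR_h\lesssim\Theta_\rho(h),
 \qquad
 \cQ_k\eqsim\Theta_{2\bs}\bigl(e^{-\pi^2/(4\bs k)}\bigr).
\]
\end{corollary}

\begin{example}\label{ex:rates}
Let $L=-\nabla\cdot(A\nabla)+\kappa^2$ with Dirichlet boundary conditions on a
bounded Lipschitz polytope $\cD\subset\bbR^d$. Here $\kappa$ is bounded, and $A$
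is bounded, symmetric, and uniformly positive definite. Then $\alpha=2/d$. If
$N_h\lesssim h^{-d}$ and $\nu<\rho$, the corollary gives
$\cR_h\eqsim h^{2\beta-\sigma-d/2}$. If in addition $\beta<1$ and $\sigma=0$, then
\eqref{e:bkk} is replaced by
\begin{equation}\label{e:bkk-new}
 \|u-u^Q_{h,k}\|_{L_2(\Omega;H)}\eqsim h^{\nu}+e^{-\pi^2\nu/(4\beta k)},
 \qquad\nu=2\beta-d/2,
\end{equation}
for fixed $g$. Condition \eqref{e:approx} holds in the following situations.
\begin{enumerate}
\item[(a)] $\Hdot{1+\vartheta}\hookrightarrow H^{1+\vartheta}(\cD)$ for some
$\vartheta\le1$, and $V_h$ is a quasi-uniform finite element space. This gives
\eqref{e:ck} with $\eps=0$, and with the factor $|\ln h|^{1/2}$ if $\nu=\rho$.
\item[(b)] $L=\kappa^2-\Delta$ on a polygon, and $V_h$ consists of linear elements
on the graded meshes of \citet{babuska1979}. Then $\vartheta=1$ and
$N_h\eqsim h^{-2}$.
\item[(c)] $A$ is merely bounded, and $V_h$ is the image under $L^{-1}$ of the
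piecewise constant functions on a quasi-uniform mesh, as in numerical
homogenization \citep[cf.][]{malqvist2014}. Then $\vartheta=2$. Indeed, if
$\bar f$ is the elementwise mean of $f=Lv$, then
$\|v-L^{-1}\bar f\|_1\lesssim h\|f-\bar f\|\lesssim h^2\|v\|_3$.
\end{enumerate}
\end{example}

%=====================================================================
\section{Partition of the error and error estimates}\label{section:error}
%=====================================================================

We partition the error as $u-u^Q_{h,k}=(u-u_h)+(u_h-u^Q_{h,k})$. Since we aim at
lower bounds, we have to determine the size of both parts and also to show that
they do not cancel. Unless stated otherwise, constants in
\S\S\ref{subsec:noise}--\ref{subsec:fem} depend only on $\beta$ and $\sigma$.

We use the operators
\[
 T:=L^{-1},\qquad T_h:=L_h^{-1}\Pi_h=R_hT,\qquad D:=T-T_h
\]
on $H$. By Galerkin orthogonality,
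\begin{equation}\label{e:D}
 (Dv,w)=\bigl((I-R_h)Tv,(I-R_h)Tw\bigr)_1,
 \qquad\text{and hence}\quad 0\le D\le T .
\end{equation}
Let $(\lambda_{j,h},e_{j,h})$, $j\le N_h$, be the eigenpairs of $L_h$, with
$H$-orthonormal eigenvectors and nondecreasing eigenvalues. We complete the
eigenvectors to an orthonormal basis $\{e_{j,h}\}_{j\in\bbN}$ of $H$. The
eigenvalues of $T$ are $\mu_i:=\lambda_i^{-1}$. Those of $T_h$ are
$\mu_{j,h}:=\lambda_{j,h}^{-1}$ for $j\le N_h$ and $\mu_{j,h}:=0$ for $j>N_h$.

All row and column sums of the matrix $p_{ij}:=(e_i,e_{j,h})^2$ equal one. For
$s\in\bbR$ and bounded functions $\varphi,\psi$, Parseval's identity gives
\begin{equation}\label{e:doi}
 \HS{T^{s}(\varphi(T)-\psi(T_h))}^2
 =\sum_{i,j}p_{ij}\,\mu_i^{2s}\bigl(\varphi(\mu_i)-\psi(\mu_{j,h})\bigr)^2
 \in[0,\infty].
\end{equation}
For $j\le N_h$ we have $\sum_ip_{ij}\lambda_i=\|e_{j,h}\|_1^2=\lambda_{j,h}$. By
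Jensen's inequality,
\begin{equation}\label{e:jensen}
 \sum_ip_{ij}\lambda_i^s\le\lambda_{j,h}^s\quad(0\le s\le1),\qquad
 \sum_ip_{ij}\lambda_i^s\ge\lambda_{j,h}^s\quad(s\le0).
\end{equation}

\subsection{The noise and its coupling}\label{subsec:noise}

The first lemma reduces the strong error to a Hilbert--Schmidt norm. Its second
part is a form of the inequality of \citet{araki1981}, for which we include a
short proof.

\begin{lemma}\label{lem:noise}
Let $A_h:=\psi(L_h)\Pi_h$ for a function $\psi>0$, and let
$v_h:=A_h(g+\white_h)$. Then
\[
 \bbE\bigl[\|u-v_h\|_\sigma^2\bigr]
 =\|T^{-\sigma/2}(T^\beta-A_h)g\|^2+\HS{T^{-\sigma/2}(T^\beta-A_h)}^2 .
\]
If $y$ and $y_h$ have the same distributions as $u$ and $v_h$, then
$\bbE[\|y-y_h\|^2]\ge\frac12\HS{T^\beta-A_h}^2$.
\end{lemma}

\begin{proof}
Since $\white_h=\sum_i\xi_i\Pi_he_i$, we have
$u-v_h=(T^\beta-A_h)g+\sum_i\xi_i(T^\beta-A_h)e_i$. This gives the identity.

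For the inequality we may subtract the means. Put $a_i:=\mu_i^\beta$, and let
$b_j:=\psi(\lambda_{j,h})$ for $j\le N_h$ and $b_j:=0$ otherwise. Then
$y=\sum_ia_i\eta_ie_i$ and $y_h=\sum_{j\le N_h}b_j\eta'_je_{j,h}$, where each of
the families $\{\eta_i\}$ and $\{\eta_j'\}$ is orthonormal in $L_2(\Omega)$. By
Bessel's inequality, the squares of $c_{ij}:=\bbE[\eta_i\eta'_j]$ have row and
column sums at most one. Therefore
\begin{align*}
 2\,\bbE[(y,y_h)]=2\sum_{i,j}a_ib_j(e_i,e_{j,h})c_{ij}
 &\le\sum_{i,j}a_ib_j(p_{ij}+c_{ij}^2)\\
 &\le\sum_{i,j}a_ib_jp_{ij}+\frac12\sum_ia_i^2+\frac12\sum_jb_j^2 .
\end{align*}
It follows that $\bbE[\|y-y_h\|^2]\ge\frac12\sum_{i,j}p_{ij}(a_i-b_j)^2$. By
\eqref{e:doi}, this is the claim.
\end{proof}

\subsection{Galerkin discretization error}\label{subsec:fem}

With $D_{ij}:=(De_i,e_j)$, we define
\[
 E_{\beta,\sigma}:=\HS{T^{-\sigma/2}(T^\beta-T_h^\beta)},\qquad
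 F_{\beta,\sigma}^2:=\sum_{i,j}\mu_i^{-\sigma}
 \max\{\mu_i,\mu_j\}^{2\beta-2}D_{ij}^2 .
\]
Since $De_i=\mu_i(e_i-R_he_i)$, we have
$\cR_h^2=\sum_{i\le j}\mu_i^{2\beta-2}\mu_j^{-\sigma}D_{ij}^2$. As $D$ is
symmetric, this is the part of $F^2_{\beta,\sigma}$ with $i\ge j$, and it
dominates the remaining part. Thus
\begin{equation}\label{e:RF}
 \cR_h^2\le F_{\beta,\sigma}^2\le2\,\cR_h^2 .
\end{equation}
On the other hand, $|a^\beta-b^\beta|\eqsim\max\{a,b\}^{\beta-1}|a-b|$ for $a>0$
and $b\ge0$. Moreover, $(De_i,e_{j,h})^2=p_{ij}(\mu_i-\mu_{j,h})^2$. So
\eqref{e:doi} shows that
\begin{equation}\label{e:E}
 E_{\beta,\sigma}^2\eqsim\sum_{i,j}\mu_i^{-\sigma}
 \max\{\mu_i,\mu_{j,h}\}^{2\beta-2}(De_i,e_{j,h})^2 .
\end{equation}
The central step of the paper is that the discrete eigenpairs in \eqref{e:E} may
be replaced by the exact ones, even if they are not close to them.

\begin{proposition}\label{prop:key}
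For all $\beta>0$ and $\sigma\in[0,1]$ with \eqref{e:admissible}, we have
$E_{\beta,\sigma}\eqsim F_{\beta,\sigma}$.
\end{proposition}

We prove this in three lemmata. We put $\gamma:=\beta-\sigma/2>0$. The pair
$(\gamma,0)$ also satisfies \eqref{e:admissible}, and \eqref{e:E} and the
definition of $F_{\beta,\sigma}$ imply
\begin{equation}\label{e:mono}
 E_{\gamma,0}\lesssim E_{\beta,\sigma},\qquad F_{\gamma,0}\le F_{\beta,\sigma}.
\end{equation}

\begin{lemma}\label{lem:small}
Proposition~\ref{prop:key} holds for $\beta<1$.
\end{lemma}

\begin{proof}
For $a>0$ and $b\ge0$ with $M:=\max\{a,b\}$, we have
\[
 \int_0^\infty\frac{t^{2\beta+1}\rd t}{(a+t)^2(b+t)^2}\eqsim M^{2\beta-2},
\]
because the denominator lies between $t^2(M+t)^2$ and $(M+t)^4$. For $t>0$ let
\begin{align*}
 X_t&:=(T_h+t)^{-1}-(T+t)^{-1}=(T+t)^{-1}D(T_h+t)^{-1},\\
 Y_t&:=(T+t)^{-1}D(T+t)^{-1}.
\end{align*}
Expanding in the eigenbases and using \eqref{e:E}, we obtain
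\begin{equation}\label{e:XY}
\begin{split}
 E_{\beta,\sigma}^2&\eqsim\int_0^\infty t^{2\beta+1}\HS{T^{-\sigma/2}X_t}^2\rd t,\\
 F_{\beta,\sigma}^2&\eqsim\int_0^\infty t^{2\beta+1}\HS{T^{-\sigma/2}Y_t}^2\rd t .
\end{split}
\end{equation}

\emph{Step 1: the difference of $X_t$ and $Y_t$.}
By \eqref{e:D}, the operator $G_t:=(T+t)^{-1/2}D(T+t)^{-1/2}$ satisfies $G_t\ge0$
and $\|G_t\|<1$. Moreover, $T_h+t=(T+t)^{1/2}(I-G_t)(T+t)^{1/2}$. With
$B_t:=(T+t)^{-1/2}G_t^{1/2}(I-G_t)^{-1/2}$, this gives
\[
 X_t=B_tB_t^*,\qquad Y_t=B_t(I-G_t)B_t^*,\qquad X_t-Y_t=B_tG_tB_t^* .
\]
In particular, $0\le Y_t\le X_t$, and so $\HS{Y_t}\le\HS{X_t}$. By \eqref{e:XY}
for the pair $(\gamma,0)$, and by \eqref{e:mono},
\begin{equation}\label{e:Fgamma}
 F_{\gamma,0}\lesssim E_{\gamma,0}\lesssim E_{\beta,\sigma}.
\end{equation}
Since $T_h\ge0$, we have for every $s\in[0,1]$
\[
 B_tB_t^*\le t^{-1}-(T+t)^{-1}=t^{-1}T(T+t)^{-1}\le t^{-1-s}T^s .
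\]
Thus $\|T^{-s/2}B_t\|\le t^{-(1+s)/2}$. Taking $s=\sigma$ and $s=0$, we find
\begin{equation}\label{e:XminusY}
 \HS{T^{-\sigma/2}(X_t-Y_t)}\le t^{-1-\sigma/2}\HS{G_t}.
\end{equation}

\emph{Step 2: the size of $G_t$.} We claim that
\begin{equation}\label{e:G}
 \int_0^\infty t^{2\gamma-1}\HS{G_t}^2\rd t\lesssim F_{\gamma,0}^2 .
\end{equation}
For $m\in\bbZ$, let $P_m$ be the spectral projection of $T$ for $(2^{m-1},2^m]$,
and put $x_m:=2^{m(\gamma-1)}\HS{P_mDP_m}$. As $\gamma<1$, we have
$\sum_mx_m^2\le F_{\gamma,0}^2$. If $t\in(2^{\ell-1},2^\ell]$, then
$(T+t)^{-1}\le2\sum_m2^{-\max\{m,\ell\}}P_m$. The Hilbert--Schmidt norm is
monotone on nonnegative operators, and $\HS{AA^*}=\HS{A^*A}$ for bounded $A$.
Hence
\begin{align*}
 t^\gamma\HS{G_t}=t^\gamma\HS{D^{1/2}(T+t)^{-1}D^{1/2}}
 &\le2\sum_m2^{\ell\gamma-\max\{m,\ell\}}\HS{P_mDP_m}\\
 &\le2\sum_m2^{-\min\{\gamma,1-\gamma\}|m-\ell|}\,x_m .
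\end{align*}
We square, integrate with respect to $t^{-1}\rd t$, and sum over $\ell$. Young's
convolution inequality then gives \eqref{e:G}.

Finally, \eqref{e:XY}, \eqref{e:XminusY}, \eqref{e:G}, and the triangle inequality
yield
\[
 E_{\beta,\sigma}\lesssim F_{\beta,\sigma}+F_{\gamma,0},\qquad
 F_{\beta,\sigma}\lesssim E_{\beta,\sigma}+F_{\gamma,0}.
\]
The assertion follows from \eqref{e:mono} and \eqref{e:Fgamma}.
\end{proof}

For $\beta=1$, both $E_{\beta,\sigma}$ and $F_{\beta,\sigma}$ equal
$\HS{T^{-\sigma/2}D}$. It remains to treat $\beta>1$.

\begin{lemma}\label{lem:large0}
Proposition~\ref{prop:key} holds for $\beta>1$ and $\sigma=0$.
\end{lemma}

\begin{proof}
By the symmetry of $D$, we have
$F_{\beta,0}^2\eqsim\sum_i\mu_i^{2\beta-2}\|De_i\|^2$. By \eqref{e:E}, this sum is
bounded by a multiple of $E_{\beta,0}^2$, and it controls the terms of \eqref{e:E}
with $\mu_{j,h}\le4\mu_i$. For the other terms we use
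\[
 \mu_{j,h}^{2\beta-2}(De_i,e_{j,h})^2\le p_{ij}\,\mu_{j,h}^{2\beta}
 \lesssim p_{ij}\int_{2\mu_i}^{\mu_{j,h}}t^{2\beta-1}\rd t .
\]
Their sum is therefore bounded by a multiple of
\begin{equation}\label{e:Mt}
 \int_0^\infty t^{2\beta-1}M(t)\rd t,\qquad
 M(t):=\sum_{i,j:\ 2\mu_i\le t<\mu_{j,h}}p_{ij}.
\end{equation}

Fix $t>0$. Let $P$ be the spectral projection of $T$ for $(t/2,\infty)$, and let
$P^\perp:=I-P$. Since $P^\perp TP=0$, we have
\[
 \mu_{j,h}P^\perp e_{j,h}=P^\perp T_he_{j,h}
 =(P^\perp T_hP^\perp)P^\perp e_{j,h}-P^\perp DPe_{j,h}.
\]
Here $0\le P^\perp T_hP^\perp\le P^\perp TP^\perp\le t/2$. If $\mu_{j,h}>t$, it
follows that $\|P^\perp e_{j,h}\|\le2t^{-1}\|DPe_{j,h}\|$. Summation over these
$j$ gives
\[
 M(t)\le4t^{-2}\HS{DP}^2=4t^{-2}\sum_{i:\ 2\mu_i>t}\|De_i\|^2 .
\]
As $\beta>1$, the integral in \eqref{e:Mt} is bounded by a multiple of
$\sum_i\mu_i^{2\beta-2}\|De_i\|^2$.
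\end{proof}

\begin{lemma}\label{lem:large}
Proposition~\ref{prop:key} holds for $\beta>1$ and $\sigma\in(0,1]$.
\end{lemma}

\begin{proof}
By \eqref{e:D}, we have $\|T^{-1/2}D^{1/2}\|\le1$. Thus $W:=T^{-\sigma/2}D$ is
bounded. Since $\max\{a,b\}^{2\beta-2}\eqsim a^{2\beta-2}+b^{2\beta-2}$,
\begin{equation}\label{e:EFW}
\begin{split}
 E_{\beta,\sigma}&\eqsim\HS{T^{\beta-1}W}+\HS{WT_h^{\beta-1}},\\
 F_{\beta,\sigma}&\eqsim\HS{T^{\beta-1}W}+\HS{WT^{\beta-1}}.
\end{split}
\end{equation}
Let $\psi(s):=\min\{1,\max\{s-1,0\}\}$. For $x\ge0$ we have
$\int_0^\infty t^{2\beta-3}\psi(x/t)^2\rd t=c_\beta x^{2\beta-2}$, where
$0<c_\beta<\infty$. Consequently,
\begin{equation}\label{e:square}
 c_\beta\HS{WS^{\beta-1}}^2=\int_0^\infty t^{2\beta-3}\HS{W\psi(S/t)}^2\rd t,
 \qquad S\in\{T,T_h\}.
\end{equation}

Put $Z_t:=\psi(T/t)-\psi(T_h/t)$, so that $\|Z_t\|\le1$. Let $P_t$ be the spectral
projection of $T$ for $(t,\infty)$. Using $D\le T$ twice, we obtain
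\begin{align*}
 \HS{WZ_t}&\le\HS{P_tW}+\|(I-P_t)T^{-\sigma/2}D^{1/2}\|\,\HS{D^{1/2}Z_t}\\
 &\le\HS{P_tW}+t^{(1-\sigma)/2}\HS{T^{1/2}Z_t}.
\end{align*}
The first term satisfies
$\int_0^\infty t^{2\beta-3}\HS{P_tW}^2\rd t=(2\beta-2)^{-1}\HS{T^{\beta-1}W}^2$.
For the second, \eqref{e:doi} gives
\[
 \int_0^\infty t^{2\gamma-2}\HS{T^{1/2}Z_t}^2\rd t
 =\sum_{i,j}p_{ij}\,\mu_i\int_0^\infty t^{2\gamma-2}
 \bigl(\psi(\mu_i/t)-\psi(\mu_{j,h}/t)\bigr)^2\rd t .
\]
Let $M$ and $m$ be the larger and the smaller of $\mu_i$ and $\mu_{j,h}$. The
difference in the last integral vanishes unless $m/2<t<M$, and its modulus is at
most $\min\{1,(M-m)/t\}$. We distinguish the cases $m\ge M/2$ and $m<M/2$, and use
$2\gamma>1$ in the latter. In both cases the integral is bounded by a multiple of
$M^{2\gamma-3}(M-m)^2$. Since $\mu_i\le M$, the double sum is bounded by a
multiple of $E_{\gamma,0}^2$.

Together with \eqref{e:EFW} and \eqref{e:square}, this shows that
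\[
 E_{\beta,\sigma}\lesssim F_{\beta,\sigma}+E_{\gamma,0},\qquad
 F_{\beta,\sigma}\lesssim E_{\beta,\sigma}+E_{\gamma,0}.
\]
We already know that $E_{\gamma,0}\eqsim F_{\gamma,0}$, so \eqref{e:mono}
completes the proof.
\end{proof}

\subsection{Quadrature approximation error}\label{subsec:quad}

In this subsection $\beta\notin\bbN$, and constants may also depend on
$\lambda_1$. We abbreviate $\eps_k:=e^{-\pi^2/(2k)}$. The following lemma
sharpens the scalar estimate of \citet{bonito2015}. It shows in particular that
the quadrature error has a sign.

\begin{lemma}\label{lem:scalar}
There is $k_0\in(0,1]$, depending only on $\bs$ and $\lambda_1$, such that
\[
 \lambda^{-\bs}-q_k(\lambda)\eqsim\min\{\eps_k,\lambda^{-\bs}\}
 \qquad\forall\lambda\ge\lambda_1,\ 0<k\le k_0 .
\]
\end{lemma}

\begin{proof}
Let $k\le1$, and denote the minimum by $m(\lambda)$. The function
$f(y):=\frac{2\sin(\pi\bs)}{\pi}\frac{e^{2\bs y}}{1+e^{2y}}$ has the Fourier
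transform
\[
 \int_\bbR f(y)e^{-\mathrm{i}\omega y}\rd y
 =\frac{\sin(\pi\bs)}{\sin(\pi(\bs-\mathrm{i}\omega/2))}.
\]
This equals one at $\omega=0$, and its modulus is at most
$1/\sinh(\pi|\omega|/2)$. Let $q_k^\infty$ be defined as $q_k$, but with the sum
taken over all $\ell\in\bbZ$. Then
$q_k^\infty(\lambda)=\lambda^{-\bs}k\sum_\ell f(\ell k+\frac12\ln\lambda)$, and
Poisson summation yields
\begin{equation}\label{e:alias}
 |q_k^\infty(\lambda)-\lambda^{-\bs}|\lesssim\eps_k^2\lambda^{-\bs}
 \lesssim\eps_k\,m(\lambda).
\end{equation}

We write $q_k^\infty-q_k=t^-+t^+$, where $t^-$ and $t^+$ consist of the terms with
$\ell<-K^-$ and $\ell>K^+$. By the choice of $K^+$, we have
$0\le t^+(\lambda)\lesssim\eps_k\lambda^{-1}\lesssim m(\lambda)$. For $t^-$ we use
that
\[
 e^{-2\bs(K^-+1)k}\eqsim\eps_k,\qquad
 k\sum_{\ell:\ \ell k\le y}e^{2\bs\ell k}\eqsim e^{2\bs y}\quad(y\in\bbR).
\]
This gives $t^-(\lambda)\lesssim\eps_k$, and we also have
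$t^-(\lambda)\le q_k^\infty(\lambda)\lesssim\lambda^{-\bs}$. The terms with
$\ell k\le\min\{-(K^-+1)k,-\frac12\ln\lambda\}$ have denominators at most two.
Keeping only these, we get $t^-(\lambda)\gtrsim m(\lambda)$. Hence
$t^-+t^+\eqsim m$, and for small $k$ the error \eqref{e:alias} is absorbed.
\end{proof}

\begin{lemma}\label{lem:total}
Let $k\le k_0$ and $A_h:=L_h^{-n}q_k(L_h)\Pi_h$. Then
\[
 E^Q:=\HS{T^{-\sigma/2}(T^\beta-A_h)}\eqsim E_{\beta,\sigma}+\cQ_k .
\]
\end{lemma}

\begin{proof}
For $j\le N_h$ we have $A_he_{j,h}=a_je_{j,h}$. Since $\lambda_{j,h}\ge\lambda_1$,
Lemma~\ref{lem:scalar} shows that $0\le a_j\le\mu_{j,h}^\beta$. Put
\[
 z_j:=\mu_{j,h}^{-\sigma/2}(\mu_{j,h}^\beta-a_j),\qquad
 S^2:=\sum_{j\le N_h}z_j^2 .
\]
By \eqref{e:jensen}, $\|e_{j,h}\|_\sigma\le\mu_{j,h}^{-\sigma/2}$ and
$\|T^\beta e_{j,h}\|_\sigma\ge\mu_{j,h}^\gamma$. Therefore
\[
 \|(T_h^\beta-A_h)e_{j,h}\|_\sigma\le z_j
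 \le\|T^\beta e_{j,h}\|_\sigma-a_j\|e_{j,h}\|_\sigma
 \le\|(T^\beta-A_h)e_{j,h}\|_\sigma .
\]
Summing the squares, we obtain $|E^Q-E_{\beta,\sigma}|\le S\le E^Q$. It follows
that $E^Q\eqsim E_{\beta,\sigma}+S$.

To compare $S$ with $\cQ_k$, let $a:=(n-\sigma/2)/\gamma<1$. Define
$\zeta(s):=\min\{\eps_ks^a,s\}$ for $s>0$, and $\zeta(0):=0$. Then
$\cQ_k=\HS{\zeta(T^\gamma)}$, and $S\eqsim\HS{\zeta(T_h^\gamma)}$ by
Lemma~\ref{lem:scalar}. The function $\zeta$ is Lipschitz continuous with constant
$\max\{1,|a|\}$. By \eqref{e:doi} and \eqref{e:mono},
\[
 \HS{\zeta(T^\gamma)-\zeta(T_h^\gamma)}\lesssim E_{\gamma,0}
 \lesssim E_{\beta,\sigma}.
\]
Thus $E_{\beta,\sigma}+S\eqsim E_{\beta,\sigma}+\cQ_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and some remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator norm is bounded by the Hilbert--Schmidt norm. By
Lemma~\ref{lem:noise}, the error in (i) therefore lies between $E_{\beta,\sigma}$
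and $E_{\beta,\sigma}(1+\|g\|)$, and the error in (ii) lies between $E^Q$ and
$E^Q(1+\|g\|)$. Proposition~\ref{prop:key} and \eqref{e:RF} give
$E_{\beta,\sigma}\eqsim\cR_h$, and Lemma~\ref{lem:total} gives
$E^Q\eqsim\cR_h+\cQ_k$. Part (iii) follows from the second assertion of
Lemma~\ref{lem:noise}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Splitting the sum at $\lambda_j=\delta^{-2}$ and using \eqref{e:weyl}, we find for
every $\rho>0$
\begin{equation}\label{e:sum}
 \sum_j\lambda_j^{\sigma-2\beta}\min\{1,\delta^2\lambda_j\}^\rho
 \eqsim\Theta_\rho(\delta)^2,\qquad0<\delta\le\tfrac12 .
\end{equation}
For $\rho=2\bs$ and $\delta=e^{-\pi^2/(4\bs k)}$, the left-hand side is $\cQ_k^2$.

Next, we write
\begin{equation}\label{e:ri}
 \cR_h^2=\sum_i\lambda_i^{-2\beta}r_i^2,\qquad
 r_i^2:=\sum_{j\ge i}\lambda_j^\sigma(e_i-R_he_i,e_j)^2 .
\end{equation}
Since $I-R_h$ is a contraction in $\Hdot{1}$, interpolation and \eqref{e:approx}
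give $\|v-R_hv\|_1\lesssim h^\theta\|v\|_{1+\theta}$ for
$0\le\theta\le\vartheta$. Fix $i$, and let
$w:=\sum_{j\ge i}\lambda_j^{\sigma-1}(e_i-R_he_i,e_j)e_j$. For
$0\le\theta'\le\min\{\vartheta,1-\sigma\}$ we have
$\|w\|_{1+\theta'}\le\lambda_i^{(\theta'+\sigma-1)/2}r_i$. Hence
\[
 r_i^2=(e_i-R_he_i,w-R_hw)_1
 \lesssim h^{\theta+\theta'}\lambda_i^{(\theta+\theta'+\sigma)/2}\,r_i .
\]
The choice $\theta=\theta'=0$ needs no assumption on $V_h$, and it shows that
\begin{equation}\label{e:trivial}
 r_i^2\le\lambda_i^\sigma .
\end{equation}
Combining this with the largest choice of $\theta$ and $\theta'$, we get
$r_i^2\lesssim\lambda_i^\sigma\min\{1,h^2\lambda_i\}^\rho$. Now \eqref{e:sum}
gives the upper bound for $\cR_h$.

Finally, $T^{-\sigma/2}T_h^\beta$ has rank $N_h$. By the Schmidt--Eckart--Young
theorem, its squared Hilbert--Schmidt distance from $T^\gamma$ is at least
$\sum_{j>N_h}\lambda_j^{-2\gamma}$. For every $V_h$, we conclude that
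\begin{equation}\label{e:width}
 \cR_h\eqsim E_{\beta,\sigma}\gtrsim(1+N_h)^{-\alpha\nu/2}.\qedhere
\end{equation}
\end{proof}

For larger $\beta$, the restriction $i\le j$ in \eqref{e:R} can be dropped. The
Galerkin solution is then as accurate as the Ritz projection of the exact
solution.

\begin{corollary}\label{cor:cea}
Assume \eqref{e:admissible}, and let $g=0$. If $2\beta+\sigma\ge2$, then
\[
 \bbE\bigl[\|u-u_h\|_\sigma^2\bigr]\eqsim
 \sum_i\lambda_i^{-2\beta}\|e_i-R_he_i\|_\sigma^2,
\]
with constants depending only on $\beta$ and $\sigma$. In particular, whenever
$u\in L_2(\Omega;\Hdot{1})$,
\[
 \bbE\bigl[\|u-u_h\|_1^2\bigr]\le C_\beta\,
 \bbE\Bigl[\,\inf_{\phi\in V_h}\|u-\phi\|_1^2\Bigr].
\]
\end{corollary}

\begin{proof}
The sum equals $\sum_{i,j}\mu_i^{2\beta-2}\mu_j^{-\sigma}D_{ij}^2$. For $j<i$, the
term with index $(i,j)$ is $(\mu_i/\mu_j)^{2\beta+\sigma-2}\le1$ times the term
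with index $(j,i)$. So the sum lies between $\cR_h^2$ and $2\cR_h^2$. If
$\sigma=1$, then \eqref{e:admissible} forces $2\beta>1$, and the sum is
$\bbE[\|u-R_hu\|_1^2]$.
\end{proof}

The error of weak type considered by \citet{bkk} has a similar description, with
explicit constants.

\begin{corollary}\label{cor:weak}
Assume \eqref{e:admissible} with $\sigma=0$, and let $g=0$. With
$\mathcal N_h:=\sum_i\lambda_i^{-2\beta-1}\|e_i-R_he_i\|_1^2$, we have
\[
 \min\{1,2\beta\}\,\mathcal N_h\le\bbE[\|u\|^2]-\bbE[\|u_h\|^2]
 \le\max\{1,2\beta\}\,\mathcal N_h .
\]
\end{corollary}

\begin{proof}
The difference of the moments is
$\Delta_h:=\sum_{i,j}p_{ij}(\mu_i^{2\beta}-\mu_{j,h}^{2\beta})$. By \eqref{e:D},
\[
 \mathcal N_h=\sum_i\mu_i^{2\beta-1}D_{ii}
 =\sum_{i,j}p_{ij}\,\mu_i^{2\beta-1}(\mu_i-\mu_{j,h}).
\]
If $2\beta\ge1$, the convexity of $x\mapsto x^{2\beta}$ gives
$\Delta_h\le2\beta\mathcal N_h$, and \eqref{e:jensen} gives
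\[
 \Delta_h-\mathcal N_h=\sum_{j\le N_h}\mu_{j,h}
 \Bigl(\sum_ip_{ij}\lambda_i^{1-2\beta}-\lambda_{j,h}^{1-2\beta}\Bigr)\ge0 .
\]
If $2\beta\le1$, both inequalities are reversed.
\end{proof}

\begin{remark}
By \eqref{e:bkk-new}, the order $h^\nu$ is attained if and only if
$e^{-\pi^2/(2k)}\lesssim h^{2\beta}$. The calibration
$k\le\pi^2/(4\beta|\ln h|)$ recommended by \citet{bkk} is therefore asymptotically
necessary as well as sufficient.
\end{remark}

\begin{remark}
Only the first two moments of $\white$ have been used, so the results also hold
for centered non-Gaussian noise with the same covariance. Furthermore, for
$H=L_2(\cD)$ the $L_2(\cD\times\cD)$ error of the covariance function of $u_h$
equals $E_{2\beta,0}$. Its order is thus that of $\cR_h$ with $2\beta$ in place of
$\beta$.
\end{remark}

%=====================================================================
\section{An application: exact orders for Mat\'ern fields}
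\label{section:application}
%=====================================================================

We return to \eqref{e:matern}. Let $L=\kappa^2-\Delta$, $\kappa\ge0$, with
Dirichlet boundary conditions on $\cD$. The domain is either the cube $(0,1)^d$ or
a bounded, connected Lipschitz polygon in $\bbR^2$ with interior angles
$\omega_l$. Let $V_h\subset H_0^1(\cD)$ consist of the continuous piecewise
polynomials of degree at most $p$ on a quasi-uniform family of conforming
simplicial meshes. We take $\sigma=0$, so that $\alpha=2/d$, $N_h\eqsim h^{-d}$,
and $\nu=2\beta-d/2$. Constants in this section may depend on all data, but not on
$h$. We define
\[
 \tau_l:=\pi/\omega_l,\qquad
 \tau:=\min\{\tau_l:\tau_l\notin\bbN\},\qquad
 \rho_\cD:=\min\{2\tau,1+\tau\},
\]
with $\tau:=\infty$ for the cube or if all $\tau_l$ are integers. Then
$\tau>\frac12$, and $\tau<1$ if and only if $\cD$ is not convex.

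\begin{theorem}\label{thm:polygon}
For every $\beta>d/4$, every $p\in\bbN$, and all sufficiently small $h$,
\[
 \cR_h\eqsim\begin{cases}
 h^{p+1}\,|\ln h|^{1/2},&\text{if }2\beta-d/2=p+1<\rho_\cD,\\
 h^{\min\{2\beta-d/2,\ p+1,\ \rho_\cD\}},&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

By Theorem~\ref{thm:main}, this is the exact order of
$\|u-u_h\|_{L_2(\Omega;L_2(\cD))}$, and no coupling does better. Some cases are
listed in Table~\ref{tab:orders}. There is no logarithm at the threshold caused by
a corner.

\begin{table}[t]
\centering
\caption{Exact orders of the strong error}\label{tab:orders}
\begin{tabular}{llll}
\toprule
domain & degree & order & factor $|\ln h|^{1/2}$\\
\midrule
cube $(0,1)^d$ & $p\ge1$ & $\min\{2\beta-d/2,\,p+1\}$ & at $2\beta=p+1+d/2$\\
convex polygon & $p=1$ & $\min\{2\beta-1,\,2\}$ & at $\beta=3/2$\\
regular hexagon & $p\ge2$ & $\min\{2\beta-1,\,5/2\}$ & never\\
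L-shaped domain & $p\ge1$ & $\min\{2\beta-1,\,4/3\}$ & never\\
\bottomrule
\end{tabular}
\end{table}

We use polar coordinates $(r,\theta)$ at the $l$th corner, with
$0<\theta<\omega_l$. Let $s_l$ be the function $r^{\tau_l}\sin(\tau_l\theta)$
multiplied by a smooth radial cut-off. We need the following case of the classical
corner expansion (\citealp{kondratev1967}; \citealp[\S\S4.4,
5.1]{grisvard1985}). Suppose that $m\in\bbN$, $\tau_l\notin\bbN$, and $2\tau_l>m$.
If $v\in H_0^1(\cD)$ and $\Delta v\in H^{m-1}(\cD)$, then for some $c\in\bbR$ the
function $v-cs_l$ is of class $H^{m+1}$ near the corner. Note that, for
$\tau_l\notin\bbN$, we have $s_l\in H^{m+1}(\cD)$ if and only if $\tau_l>m$.

\begin{lemma}\label{lem:reg}
Let $m\in\bbN$ with $m<\tau+1$. Every $v\in\Hdot{m+1}$ has a decomposition
$v=v_0+\sum_lc_l(v)s_l$, where the sum is over the corners with
$\tau_l\notin\bbN$ and $\tau_l<m$. The maps $v\mapsto v_0$ and $c_l$ are linear,
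and
\[
 \|v_0\|_{H^{m+1}(\cD)}+\sum_l|c_l(v)|\lesssim\|v\|_{m+1}.
\]
If $m\le p$, then $\|v_0-R_hv_0\|_1\lesssim h^m\|v\|_{m+1}$, and
$\|s_l-R_hs_l\|_1\lesssim h^\tau$ for the corners in the sum.
\end{lemma}

\begin{proof}
On the cube, the sine series of $v$ shows that
$\Hdot{m+1}\hookrightarrow H^{m+1}(\cD)$. On a polygon we argue by induction on
$m$. We have $\Delta v\in\Hdot{m-1}\subset H^{m-1}(\cD)$. This inclusion is clear
for $m\le2$, and for $m\ge3$ it is the assertion for $m-2<\tau$. Thus $v$ is of
class $H^{m+1}$ away from the corners.

At a corner with $\tau_l\notin\bbN$ we have $2\tau_l>\max\{1,2m-2\}\ge m$, so the
corner expansion applies. At a corner with $\tau_l\in\bbN$, repeated odd
reflection extends functions to a full disc, and it commutes with
$\kappa^2-\Delta$. By interior regularity and induction on $j$, the extension of
any element of $\Hdot{j}$ is locally of class $H^j$. This proves the
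decomposition. It is unique, and the closed graph theorem gives the bound.

The estimate for $v_0$ is the standard finite element approximation property. For
$s_l$ we use nodal interpolation. The elements within distance $2h$ of the corner
contribute $O(h^{\tau_l})$ by scaling. The others contribute at most a multiple of
$h^p(\int_h^\infty r^{2(\tau_l-p-1)}\,r\rd r)^{1/2}\eqsim h^{\tau_l}$, since
$\tau_l<p$.
\end{proof}

The next lemma is a saturation estimate which is uniform in the eigenvalue.

\begin{lemma}\label{lem:sat}
Let $\tau>1$. There is $c>0$ such that
$\|e_i-\Pi_he_i\|\gtrsim(h^2\lambda_i)^{(p+1)/2}$ whenever $h^2\lambda_i\le c$.
\end{lemma}

\begin{proof}
Let $\Lambda:=\lambda_i-\kappa^2\eqsim\lambda_i$. If $p$ is odd, put $w:=e_i$ and
$\cP:=(-\Delta)^{(p+1)/2}$. If $p$ is even, put $w:=\Lambda^{-1/2}\nabla e_i$ and
$\cP:=\nabla(-\Delta)^{p/2}$. In both cases $\cP$ annihilates polynomials of
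degree at most $p$, and $\cP e_i=\Lambda^{(p+1)/2}w$. Moreover, $\|w\|=1$, and
$\|\nabla w\|\lesssim\Lambda^{1/2}$ by Lemma~\ref{lem:reg} with $m=1$. So the
elementwise mean $\bar w$ satisfies $\|w-\bar w\|\lesssim h\Lambda^{1/2}$.

On each element $K$ choose $\chi_K\in C_c^\infty(K)$ with mean value one and with
derivatives of order $j$ bounded by $C_jh^{-j}$. Let
$\varphi:=\bar w\sum_K\chi_K$. Then
$(w,\varphi)=\|\bar w\|^2+(w-\bar w,\varphi)\ge\frac12$ if $c$ is small.
Integrating by parts on each element, we obtain
\[
 \tfrac12\Lambda^{(p+1)/2}\le(\cP e_i,\varphi)
 =(e_i-\Pi_he_i,\cP^*\varphi)\lesssim h^{-p-1}\|e_i-\Pi_he_i\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
In all cases, \eqref{e:width} gives $\cR_h\gtrsim h^\nu$. Since $\tau\notin\bbN$,
either $p<\tau$ or $\tau<p$.

\emph{The case $p<\tau$.} Here $p+1<\rho_\cD$, and the claim is that
$\cR_h\eqsim\Theta_{p+1}(h)$. By Lemma~\ref{lem:reg} with $m=p$, condition
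\eqref{e:approx} holds with $\vartheta=p$. So Corollary~\ref{cor:rates} gives the
upper bound. Since $T_h^\beta$ maps into $V_h$, Lemma~\ref{lem:sat} yields
\[
 \cR_h^2\eqsim E_{\beta,0}^2\ge\HS{(I-\Pi_h)T^\beta}^2
 \gtrsim\sum_{h^2\lambda_i\le c}\lambda_i^{-2\beta}(h^2\lambda_i)^{p+1}.
\]
The last sum is of order $\Theta_{p+1}(h)^2$ if $\nu\ge p+1$. For $\nu<p+1$ we use
$\cR_h\gtrsim h^\nu$.

\emph{The case $\tau<p$, upper bound.} Here $d=2$, and the claim is that
$\cR_h\eqsim h^{\min\{\nu,\rho_\cD\}}$. Let $m:=\lceil\tau\rceil\le p$, so that
$m<\rho_\cD<m+1$. We first show that there are numbers $b_i\ge0$, which may depend
on $h$, with
\begin{equation}\label{e:split}
 \|e_i-R_he_i\|\lesssim(h^2\lambda_i)^{(m+1)/2}+h^{\rho_\cD}b_i,
 \qquad\sum_i\lambda_i^{-m-1}b_i^2\lesssim1 .
\end{equation}
If $\tau>1$, then Lemma~\ref{lem:reg} for $\Hdot{2}$ and the Aubin--Nitsche
argument give $\|v-R_hv\|\lesssim h\|v-R_hv\|_1$. By Lemma~\ref{lem:reg} for
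$\Hdot{m+1}$, we can take $b_i:=\sum_l|c_l(e_i)|$. The summability holds because
the $c_l$ are bounded functionals on $\Hdot{m+1}$.

If $\tau<1$, then $m=1$. We use that the singular part of the solution operator
has finite rank, as \citet{pryer2026} does for $\beta=1$. By Lemma~\ref{lem:reg},
the operator $A:=(I-R_h)T\colon H\to\Hdot{1}$ splits as $A_0+A_1$. Here
$\|A_0\|\lesssim h$ and $\|A_1\|\lesssim h^\tau$, and the rank of $A_1$ is at most
the number of corners. By \eqref{e:D}, we have $D=A^*A=A_0^*A_0+D_1$, where
$D_1:=A_1^*A+A_0^*A_1$ has bounded rank. Hence $\HS{D_1}\lesssim h^{2\tau}$. Since
$e_i-R_he_i=\lambda_iDe_i$, we obtain \eqref{e:split} with
$b_i:=h^{-2\tau}\lambda_i\|D_1e_i\|$.

In \eqref{e:ri} we now use $r_i\le\|e_i-R_he_i\|$ for $h^2\lambda_i\le1$, and
\eqref{e:trivial} for the other indices. With \eqref{e:sum} and $2\beta=\nu+1$,
this gives
\[
 \cR_h^2\lesssim\Theta_{m+1}(h)^2
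 +h^{2\rho_\cD}\max_{h^2\lambda_i\le1}\lambda_i^{m-\nu}
 \lesssim\Theta_{m+1}(h)^2+h^{2\rho_\cD}+h^{2\nu+2(\rho_\cD-m)}.
\]
As $m<\rho_\cD<m+1$, each term is $O(h^{2\min\{\nu,\rho_\cD\}})$.

\emph{The case $\tau<p$, lower bound.} The term $i=1$ in \eqref{e:ri} shows that
$\cR_h\gtrsim\|e_1-R_he_1\|$. Near a corner with $\tau_l=\tau$, separation of
variables gives
\[
 e_1=\sum_{j\ge1}a_j\,J_{j\tau}\bigl(\sqrt{\lambda_1-\kappa^2}\,r\bigr)
 \sin(j\tau\theta)=a\,r^\tau\sin(\tau\theta)+o(r^\tau),
\]
with Bessel functions $J_{j\tau}$. Here $a\ne0$, because $e_1$ does not change
sign. An element at this corner contains a disc $B$ of radius $c_0h$, with $c_0>0$
independent of $h$. The function $r^\tau\sin(\tau\theta)$ is analytic in the open
sector and homogeneous of non-integer degree. It therefore agrees with no
polynomial on any disc. By scaling, and by compactness of the family of rescaled
discs, we have for small $h$
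\[
 \inf\bigl\{\|e_1-q\|_{L_2(B)}:\ q\text{ a polynomial of degree}\le p\bigr\}
 \gtrsim h^{1+\tau}.
\]
Thus $\|e_1-R_he_1\|\gtrsim h^{1+\tau}$. The Poincar\'e inequality on $B$ also
gives $\|e_1-R_he_1\|_1\gtrsim h^\tau$, and therefore
\[
 \|e_1-R_he_1\|\ge(e_1-R_he_1,e_1)=\lambda_1^{-1}\|e_1-R_he_1\|_1^2
 \gtrsim h^{2\tau}.
\]
Together, these bounds show that $\cR_h\gtrsim h^{\rho_\cD}$.
\end{proof}

\begin{remark}\label{rem:fail}
On the unit square, the hypotheses behind \eqref{e:bkk} require that
\begin{equation}\label{e:hyp}
 \|e_j-e_{j,h}\|^2\lesssim h^{2s}\lambda_j^q\quad\text{for all }j\le N_h,
 \qquad\text{with some }s\ge q>1.
\end{equation}
This fails for bilinear elements on a uniform grid, however the eigenvectors are
chosen.

To see this, index the product sine functions $e_a$ by $a\in\bbN^2$. Their
normalized nodal interpolants $\tilde e_a$ are discrete eigenvectors, with
eigenvalues
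\[
 \tilde\lambda_a=\lambda_a+\tfrac{\pi^4}{12}h^2(a_1^4+a_2^4)+O(h^4|a|^6).
\]
Let $t:=\lceil h^{-1/2}\rceil$, $a:=(5t,1)$, and $b:=(3t+4,4t-3)$. Then
$\lambda_b-\lambda_a=24\pi^2$, whereas
$\tilde\lambda_a-\tilde\lambda_b\to24(\pi^4-\pi^2)>0$ as $h\to0$. Let
$J\lesssim h^{-1}$ be the number of eigenvalues not exceeding $\lambda_a$. Denote
by $P$ and $P_h$ the orthogonal projections onto the spans of the first $J$ exact
and discrete eigenvectors. By \eqref{e:hyp}, we would have
$\|P-P_h\|^2\lesssim h^{2s-q-1}\to0$. Since $Pe_a=e_a$ and
$\|\tilde e_a-e_a\|\to0$, it follows that $P_h\tilde e_a\ne0$ for small $h$. Hence
$\tilde\lambda_b<\tilde\lambda_a\le\lambda_{J,h}$, and so
$P_h\tilde e_b=\tilde e_b$. This contradicts $Pe_b=0$ and
$\|\tilde e_b-e_b\|\to0$.

In contrast, \eqref{e:approx} holds for these elements with $\vartheta=1$, so that
\eqref{e:bkk-new} is valid.
\end{remark}

%=====================================================================
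\section{Conclusion}\label{section:conclusion}
%=====================================================================

Theorem~\ref{thm:main} determines the strong error of the sinc-Galerkin
approximation of \eqref{e:spde} up to constants. Its only assumption is that the
solution belongs to the space in which the error is measured. The error is the sum
of a Ritz error for the non-fractional operator and a quadrature error which does
not depend on the Galerkin space. Convergence rates for the fractional equation
are thereby reduced to classical finite element estimates. We have carried out
this reduction in Corollary~\ref{cor:rates} under a general approximation
property, and in Theorem~\ref{thm:polygon} with matching lower bounds for all
parameters on polygons and cubes.

The argument relies on the ordering $L_h^{-1}\Pi_h\le L^{-1}$ and on the
Hilbert--Schmidt structure of the error. It does not cover mass lumping,
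nonconforming methods, or the maximum norm, and optimality among all couplings has
been shown here for the norm of $H$.

\end{document}
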